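\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Thomass\'e's path problem for every girth]{Out-degree potentials and an asymptotic solution of Thomass\'e's path problem for every girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell(g,\delta)$ be the largest number such that every digraph of directed girth at least $g$ and minimum out-degree at least $\delta$ has a directed path of that length. Thomass\'e conjectured that $\ell(g,\delta)\ge (g-1)\delta$. This is true for $g=3$ and false for $g\ge4$, and the best general lower bound has been $2\delta$, however large the girth. We prove that $\ell(g,\delta)=(1+o(1))\lceil g/2\rceil\delta$ for every fixed $g$, and more generally when $g=o(\sqrt{\delta/\log\delta})$. Cheng and Keevash conjectured that $\ell(g,\delta)=\Omega(g\delta)$. We prove this for $g\le\delta/\log\delta$, and for regular digraphs of any girth. We also answer their question whether $\ell(g,\delta)/\delta$ tends to infinity with $g$.
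\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a digraph $D$, let $\ell(D)$ be the number of arcs in a longest directed path, $dgirth(D)$ the length of a shortest directed cycle, and $\delta^+(D)$ the minimum out-degree. Digraphs are finite and non-empty, with no loops or parallel arcs. Paths, walks and cycles are directed, and logarithms are natural unless a base is shown. For $g\ge2$ and $\delta\ge1$ put
\[
\ell(g,\delta):=\min\{\ell(D) : dgirth(D)\ge g,\ \delta^+(D)\ge\delta\}.
\]
Looking at the last vertex of a longest path gives $\ell(g,\delta)\ge\max(\delta,g-1)$. Thomass\'e conjectured (see \cite{Sullivan}) that the two bounds can be multiplied:
\begin{equation}\label{eq:thomasse}
\ell(g,\delta)\ge (g-1)\delta .
\end{equation}
This would have implied the Caccetta--H\"aggkvist conjecture.

The case $g=3$ has received the most attention. Cheng and Keevash \cite{CK} proved that $\ell(3,\delta)\ge 1.5\delta$. Ren, Xue and Yang \cite{RXY} obtained $(2-o(1))\delta$, and very recently the exact bound was established.

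\begin{theorem}\cite{Elem}\label{thm:oriented}
$\ell(3,\delta)\ge2\delta$.
\end{theorem}

For larger girth \eqref{eq:thomasse} is false. This was shown by Bai and Manoussakis \cite{BM} for even $g\ge4$, and by Cheng and Keevash \cite{CK} for all $g\ge4$. Here is a simple form of the construction in \cite{CK}.

\begin{example}\label{ex:lift}
Let $m=\lceil g/2\rceil$ and let $A$ be a set of $\delta+1$ vertices. For each $a\in A$ take $m-1$ new layers of $\delta$ vertices each. In the sequence consisting of $\{a\}$, these layers, and $A\setminus\{a\}$, put all arcs from each set to the next. All out-degrees are $\delta$. Every cycle meets $A$ at least twice, so it has length at least $2m$. Along a path, consecutive vertices of $A$ are $m$ steps apart. Hence
\[
\ell(g,\delta)\le\lceil g/2\rceil(\delta+2)-2 .
\]
\end{example}

This left the true growth of $\ell(g,\delta)$ open, and led to a weaker form of \eqref{eq:thomasse}.

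\begin{conjecture}\cite{CK}\label{con:weak}
There is a constant $c>0$ such that $\ell(g,\delta)\ge cg\delta$.
\end{conjecture}

To our knowledge, no general lower bound has improved on the coefficient $2$ of $\delta$ in Theorem~\ref{thm:oriented}, for any value of $g$. Cheng and Keevash singled out two unknown special cases of their conjecture: whether $\ell(g,\delta)/\delta\to\infty$ as $g\to\infty$, and whether the conjecture holds for regular digraphs.

Our main result is that Example~\ref{ex:lift} is asymptotically optimal for every girth.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that if $0<\varepsilon<1$, $g,\delta\ge2$ and $\delta\ge C\varepsilon^{-6}g^2\log\delta$, then
\[
\ell(g,\delta)\ge(1-\varepsilon)\lceil g/2\rceil\,\delta .
\]
In particular, $\lim_{\delta\to\infty}\ell(g,\delta)/\delta=\lceil g/2\rceil$ for every $g\ge2$.
\end{theorem}

This is new for every $g\ge5$. If the constant is not required to be sharp, the girth may be much larger.

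\begin{theorem}\label{thm:wide}
There is a constant $c>0$ such that $\ell(g,\delta)\ge c\,\delta\min(g,\delta/\log\delta)$ for all $g,\delta\ge2$.
\end{theorem}

\begin{corollary}\label{cor:infinity}
There is a constant $c>0$ such that $\ell(g,\delta)/\delta\ge c\sqrt{g/\log g}$ for all $g\ge2$ and $\delta\ge1$.
\end{corollary}

This answers the first question of Cheng and Keevash. Regarding the second, they proved that $\ell(D)=\Omega(gd/\log d)$ if $D$ has directed girth $g$ and is $d$-regular, meaning that all in-degrees and out-degrees equal $d$. We remove the logarithm.

\begin{theorem}\label{thm:regular}
There is a constant $c>0$ such that $\ell(D)\ge c\,d\cdot dgirth(D)$ for every $d$-regular digraph $D$ with $d\ge1$.
\end{theorem}

We do not prove Conjecture~\ref{con:weak} in full: it remains open for non-regular digraphs whose girth is much larger than $\delta/\log\delta$.

Our starting point is the proof by Aharoni, Berger, Chudnovsky, Guo and Zerbib \cite{ABCGZ} that a digraph without sinks satisfies
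\[
dgirth(D)\le2\sum_{v\in V(D)}\frac1{\deg^+(v)+1}.
\]
They delete vertices without creating a sink, and monitor this sum, which depends on all the out-degrees. Deleting a vertex has a price, paid by its in-neighbours, and double counting shows that the average price is affordable. We use this scheme to build a long path instead of a short cycle. The deleted vertices now have to form a path, and the aim is to postpone the first sink for as long as possible.

Our potential can only cope with in-degrees that are not enormous, and in Section~\ref{sec:indegrees} we reduce to that case. In Section~\ref{sec:light} we show that large girth provides paths of low price, sharpening a recent theorem of Bang-Jensen, Wang and Wang \cite{BWW}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:potential}, and the other results in Section~\ref{sec:large}.

\section{Large in-degrees}\label{sec:indegrees}

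Large out-degree does not guarantee a subdigraph of large out-degree and moderate in-degree. We show that if there is no such subdigraph, then there is a long path, whatever the girth.

\begin{theorem}\label{thm:dichotomy}
Let $\delta\ge2$ and $K\ge1$ be integers, let $0<\eta<1$, and let $\delta^+(D)\ge\delta$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $D$ has a subdigraph with minimum out-degree at least $(1-\eta)\delta$ and maximum in-degree at most $\delta^{K+1}$.
\item[(b)] $\ell(D)\ge(\eta\delta/3-1)K$.
\end{enumerate}
\end{theorem}

The path in (b) will be built backwards from its last vertex, as in the work of Bollob\'as and Scott on heavy paths \cite{BS}. A strong component is \emph{terminal} if no arc leaves it.

\begin{definition}\label{def:peel}
A \emph{peeling} of a digraph $G$ is the following process. Let $X_0$ be the vertex set of a terminal strong component of $G$, and choose $q_0\in X_0$. At step $j=0,1,\dots$, provided that $|X_j|>1$, let $X_{j+1}$ be the vertex set of a terminal strong component of $G[X_j]-q_j$. The \emph{candidates} at step $j$ are the in-neighbours of $q_j$ in $X_{j+1}$, and one of them is chosen as $q_{j+1}$. The process ends when $X_N=\{q_N\}$.
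\end{definition}

There is always a candidate. Indeed, $G[X_j]$ is strongly connected, so one of its arcs leaves $X_{j+1}$, and this arc can only end at $q_j$. By induction, every out-neighbour of a vertex of $X_j$ lies in $X_j\cup\{q_0,\dots,q_{j-1}\}$. Thus $q_Nq_{N-1}\cdots q_0$ is a path, and its first vertex $x=q_N$ has the following property:
\begin{equation}\label{eq:peel}
N^+(x)\subseteq\{q_0,\dots,q_{N-1}\},\ \text{ and $x$ is a candidate at step $j$ if $q_j\in N^+(x)$.}
\end{equation}
So it suffices to choose candidates in a way that spreads out the out-neighbours of $x$ along the path.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Keep exactly $\delta$ arcs out of each vertex and pass to a terminal strong component. We may thus assume that $D$ is strongly connected and that all out-degrees are $\delta$. The stationary distribution $\pi$ of the random walk on $D$ is positive and satisfies
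\begin{equation}\label{eq:stationary}
\delta\,\pi(v)=\sum_{u\in N^-(v)}\pi(u).
\end{equation}
Let $p(v):=-\log_\delta\pi(v)$. By \eqref{eq:stationary},
\begin{equation}\label{eq:slow}
p(v)\le p(u)+1\quad\text{for every arc }uv .
\end{equation}
Call an arc $uv$ \emph{steep} if $p(v)<p(u)-K$, and \emph{flat} otherwise. A flat arc $uv$ has $\pi(u)\ge\delta^{-K}\pi(v)$. Hence, by \eqref{eq:stationary}, at most $\delta^{K+1}$ flat arcs enter any vertex.

Suppose that (a) fails. Then every subdigraph formed by flat arcs has a vertex of out-degree less than $(1-\eta)\delta$. Removing such vertices one at a time, we order $V(D)$ so that each vertex sends fewer than $(1-\eta)\delta$ flat arcs to later vertices. Delete these arcs, and call the result $G$. Then $\delta^+(G)\ge\eta\delta$, and every flat arc of $G$ goes to an earlier vertex.

Peel $G$ according to the following rule. If some candidate sends a steep arc to $q_j$, choose a candidate with the largest value of $p$. Otherwise choose the candidate that is latest in the order. We call the step \emph{steep} or \emph{flat} accordingly; this is also the type of the arc $q_{j+1}q_j$. Let $x=q_N$.

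\begin{claim}\label{cl:steep}
If $xq_i$ and $xq_j$ are steep arcs of $G$ and $i<j$, then $j-i>K$.
\end{claim}

\begin{proof}
By \eqref{eq:peel} and the rule, $p(q_{i+1})\ge p(x)$. Using \eqref{eq:slow} along the path,
\[
p(x)-K>p(q_j)\ge p(q_{i+1})-(j-i-1)\ge p(x)-(j-i-1).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:flat}
If $xq_i$, $xq_j$ and $xq_l$ are flat arcs of $G$ and $i<j<l$, then $l-i>K$.
\end{claim}

\begin{proof}
Suppose that steps $i,\dots,j-1$ are all flat. Then $xq_jq_{j-1}\cdots q_{i+1}$ is a path of flat arcs, so $x$ is later than $q_{i+1}$ in the order. Since $x$ is a candidate at step $i$, this contradicts the rule. So one of these steps is steep. In the same way one of the steps $j,\dots,l-1$ is steep.

In passing from $q_t$ to $q_{t+1}$, the value of $p$ rises by more than $K$ at a steep step, and never falls by more than $1$. Therefore
\[
p(q_l)-p(q_i)>2K-(l-i-2).
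\]
On the other hand, both $p(q_i)$ and $p(q_l)$ lie in $[p(x)-K,\,p(x)+1]$, so the left-hand side is at most $K+1$. The claim follows.
\end{proof}

By the two claims, any $K$ consecutive vertices of $q_0,\dots,q_{N-1}$ include at most three out-neighbours of $x$ in $G$. By \eqref{eq:peel}, $\eta\delta\le3\lceil N/K\rceil$, which gives (b).
\end{proof}

\section{Light paths}\label{sec:light}

In this section vertices carry non-negative weights. We write $w(X)$ for the total weight of a set $X$, and $W:=w(V(D))$. Throughout, $m$ is a positive integer and $\rho$ is a real number. Our goal is the following.

\begin{theorem}\label{thm:light}
Let $L$ be a positive integer, let $R>0$, and let $\rho>W/R$. Suppose that $dgirth(D)\ge2m-1$ and $\delta^+(D)\ge\rho+L^2$. Then every vertex $x_0$ is the start of a path $x_0x_1\cdots x_L$ with
\begin{equation}\label{eq:light}
\sum_{i=1}^Lw(x_i)\le R+\frac Lm\cdot\frac{W}{\rho-W/R}.
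\end{equation}
\end{theorem}

Bang-Jensen, Wang and Wang \cite{BWW} proved that if every cycle has weight at least $1$, then $W\ge\delta^+(D)/2$. We need a version for integer weights that gains an extra half when the bound on the cycles is odd. The proof is their ball-growing and double-counting argument, with a sum over integer radii in place of an integral.

\begin{lemma}\label{lem:integer}
Suppose that $\delta^+(D)\ge\rho$, that the weights are integers, and that every cycle has weight at least $2m-1$. Then $W\ge m\rho$.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices, over all $\rho$. Then $\rho>0$, so $D$ contains a cycle. If some $v$ has $w(v)\ge m$, then minimality applied to $D-v$ gives $W\ge m+m(\rho-1)$, a contradiction. So all weights are at most $m-1$. In particular, at least two vertices have positive weight.

For distinct vertices $a,u$, let $s_a(u)$ be the least total weight of the interior vertices of a path from $a$ to $u$, or $\infty$ if there is no such path. Let
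\[
B_a:=\{u\ne a: w(a)+s_a(u)\le m-1\},\qquad A_a:=V(D)\setminus(B_a\cup\{a\}).
\]
If $u\in B_a$ and $a\in B_u$, then there is a closed walk, and hence a cycle, of weight at most $2m-2$. Therefore
\begin{equation}\label{eq:anti}
u\in B_a\ \Longrightarrow\ a\in A_u .
\end{equation}

Fix $a$. For each integer $t$ with $0\le t\le m-1-w(a)$, put
\begin{align*}
X_t&:=\{a\}\cup\{u\ne a:s_a(u)+w(u)\le t\},\\
S_t&:=\{u\ne a:s_a(u)\le t<s_a(u)+w(u)\}.
\end{align*}
These are disjoint subsets of $B_a\cup\{a\}$, and all out-neighbours of $X_t$ lie in $X_t\cup S_t$. If $X_t\ne V(D)$, then minimality applied to $D[X_t]$ gives
\[
w(X_t)\ge m(\rho-|S_t|)>W-m|S_t|.
\]
As $W-w(X_t)\ge w(S_t)+w(A_a)$, we obtain
\[
\sum_{u\in S_t}(m-w(u))>w(A_a).
\]
If $X_t=V(D)$, both sides of this inequality are $0$. That does not happen for $t=0$, since $a$ is the only vertex of $X_0$ that can have positive weight. Each $u$ lies in at most $w(u)$ of the sets $S_t$, so summing over the $m-w(a)$ values of $t$ yields
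\[
\sum_{u\in B_a}w(u)(m-w(u))>(m-w(a))\,w(A_a).
\]
Multiply by $w(a)$ and sum over $a$. This gives
\[
\sum_uw(u)(m-w(u))\,w(\{a:u\in B_a\})>\sum_aw(a)(m-w(a))\,w(A_a),
\]
contradicting \eqref{eq:anti}.
\end{proof}

Random rounding turns this into a statement about the mean weight of a cycle.

\begin{lemma}\label{lem:mean}
If $dgirth(D)\ge2m-1$ and $\delta^+(D)\ge\rho>0$, then some cycle $C$ satisfies $w(C)/|C|\le W/(m\rho)$.
\end{lemma}

\begin{proof}
We may assume that the minimum of $w(C)/|C|$ is positive, and scale the weights so that it equals $1$. We have to show that $W\ge m\rho$.

Give each arc $uv$ the cost $w(u)-1$. No cycle has negative cost, so the least cost $h(v)$ of a walk ending at $v$ is finite. It satisfies $h(v)\le h(u)+w(u)-1$ for every arc $uv$. Choose $\theta$ uniformly from $[0,1)$, and define non-negative integer weights by
\[
w_\theta(u):=\lfloor h(u)+w(u)+\theta\rfloor-\lfloor h(u)+\theta\rfloor .
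\]
The expectation of $w_\theta(u)$ is $w(u)$. For every arc $uv$ we have
\[
w_\theta(u)\ge1+\lfloor h(v)+\theta\rfloor-\lfloor h(u)+\theta\rfloor .
\]
Summing around any cycle $C$ gives $w_\theta(C)\ge|C|\ge2m-1$. By Lemma~\ref{lem:integer}, $w_\theta(V(D))\ge m\rho$ for every $\theta$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
We first find a walk instead of a path.

\begin{claim}\label{cl:walk}
If $G$ is a spanning subdigraph of $D$ with $\delta^+(G)\ge\rho$, then $G$ has a walk $x_0x_1\cdots x_L$ satisfying \eqref{eq:light}.
\end{claim}

\begin{proof}
Let $s(u)$ be the least weight of a path from $x_0$ to $u$ in $G$, not counting the weight of $x_0$. For real $t\ge0$ let $X_t:=\{u:s(u)\le t\}$, and let $S_t$ be the set of out-neighbours of $X_t$ outside $X_t$. If $u\in S_t$, then $s(u)-w(u)\le t<s(u)$. Hence $\int_0^R|S_t|\,dt\le W$, and some $t\le R$ has $|S_t|\le W/R$.

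Now $\delta^+(G[X_t])\ge\rho-W/R$. By Lemma~\ref{lem:mean}, $G[X_t]$ has a cycle $C$ of mean weight
\[
\mu\le\frac{W}{m(\rho-W/R)}.
\]
The partial sums of $w-\mu$ around $C$ are periodic; let $z$ be a vertex at which they are largest. Then for every $j$, the first $j$ vertices after $z$ on the walk around $C$ have total weight at most $j\mu$. Follow a lightest path from $x_0$ to $z$, continue around $C$, and stop after $L$ steps in all.
\end{proof}

To avoid repeated vertices, define $f_0(v):=0$, and for $1\le j\le L$ let $f_j(v)$ be the $L$-th smallest of the numbers
\[
w(u)+f_{j-1}(u),\qquad u\in N^+(v).
\]
Call the $L$ arcs $vu$ giving the smallest of these numbers \emph{$j$-preferred}, breaking ties arbitrarily.

Starting at $x_0$, take an $L$-preferred arc, then an $(L-1)$-preferred arc, and so on. At each step there are $L$ choices, and at most $L-1$ of them lead to vertices already visited. So we can obtain a path $x_0x_1\cdots x_L$, and it satisfies $\sum_{i=1}^L w(x_i)\le f_L(x_0)$.

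Let $G$ be obtained from $D$ by deleting the $j$-preferred arcs for all $j$. Then $\delta^+(G)\ge\rho$. Every arc $vu$ of $G$ satisfies $w(u)+f_{j-1}(u)\ge f_j(v)$ for all $j$. Hence every walk of length $L$ from $x_0$ in $G$ has weight at least $f_L(x_0)$, not counting its first term. By Claim~\ref{cl:walk}, $f_L(x_0)$ is at most the right-hand side of \eqref{eq:light}.
\end{proof}

\section{An out-degree potential for paths}\label{sec:potential}

We can now treat alternative (a) of Theorem~\ref{thm:dichotomy}.

\begin{theorem}\label{thm:bounded}
Let $0<\eta\le1/100$, let $m,\rho$ be positive integers, and put $L:=\lceil2m/\eta^2\rceil$. Suppose that $dgirth(D)\ge2m-1$, that $\delta^+(D)\ge\rho$, and that all in-degrees are at most $\Delta$. If
\begin{equation}\label{eq:condition}
\eta^2\rho\ge L^2\qquad\text{and}\qquad\eta^2\rho\ge\frac{2L}{\eta}\log\frac{m\Delta\rho}{\eta}+1,
\end{equation}
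then $\ell(D)\ge(1-9\eta)m\rho$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} based on Theorem~\ref{thm:bounded}]
Let $dgirth(D)\ge g$ and $\delta^+(D)\ge\delta$. Put $m:=\lceil g/2\rceil$, so that $g\ge2m-1$. Apply Theorem~\ref{thm:dichotomy} with $\eta:=\varepsilon/100$ and $K:=\lceil4m/\eta\rceil$. If $C$ is large then $\eta\delta\ge12$, and alternative (b) gives $\ell(D)\ge\eta\delta K/4\ge m\delta$.

In alternative (a), apply Theorem~\ref{thm:bounded} to the subdigraph, with $\rho:=\lceil(1-\eta)\delta\rceil$ and $\Delta:=\delta^{K+1}$. Here $L=O(g\varepsilon^{-2})$ and $\log(m\Delta\rho/\eta)=O(g\varepsilon^{-1}\log\delta)$. So both right-hand sides in \eqref{eq:condition} are $O(g^2\varepsilon^{-4}\log\delta)$, and \eqref{eq:condition} holds if $C$ is large. We conclude that
\[
\ell(D)\ge(1-9\eta)(1-\eta)m\delta\ge(1-\varepsilon)m\delta .
\]
The statement about the limit follows from this and Example~\ref{ex:lift}.
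\end{proof}

The potential below is an exponential counterpart of the one in \cite{ABCGZ}. A related use of the out-degrees, to delete disjoint cycles one after another, appears in \cite{BWW}. It matters here that vertices which have lost no out-neighbours contribute nothing to the potential, since we have no bound on the order of $D$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume that all out-degrees equal $\rho$. Suppose that $\ell(D)<m\rho$, as otherwise we are done. Put $\lambda:=\eta/L$. For a path $P$ and a vertex $v\in V(D)$, let
\[
h(v):=|N^+(v)\cap V(P)|,\qquad y(v):=e^{\lambda h(v)}-1 .
\]
Define
\[
\Phi(P):=\frac{m\Delta}{\eta}+\sum_{v\in V(D)}y(v),\qquad \varphi(P):=\frac1\lambda\log\Phi(P).
\]
Then $h(v)\le\varphi(P)$ for every $v$. If $P$ is a single vertex, then $\Phi(P)\le2m\Delta/\eta$, and so $\varphi(P)\le\eta^2\rho$ by \eqref{eq:condition}.

\begin{claim}\label{cl:extend}
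If $\varphi(P)\le(1-\eta)\rho$, then $P$ can be extended by $L$ vertices to a path $P'$ with
\[
\varphi(P')\le\varphi(P)+(1+7\eta)L/m .
\]
\end{claim}

The theorem follows from the claim. Start from a single vertex and extend as long as $\varphi\le(1-\eta)\rho$. If this stops after $t$ extensions, then
\[
\eta^2\rho+t(1+7\eta)L/m>(1-\eta)\rho .
\]
So the final path has length $tL\ge(1-2\eta)m\rho/(1+7\eta)\ge(1-9\eta)m\rho$.

To prove the claim, write $\Phi=\Phi(P)$, $\varphi=\varphi(P)$ and $\sigma:=\rho-\varphi\ge\eta\rho$. Every vertex has at least $\sigma$ out-neighbours outside $P$. Define the \emph{price} of a vertex $u\notin V(P)$ as
\[
w(u):=\frac1\Phi\sum_{v\in N^-(u)}y(v),
\]
and let $W$ be the sum of all prices.

\begin{claim}\label{cl:total}
$W\le(1+\eta)\sigma$.
\end{claim}

\begin{proof}
Each $y(v)$ is counted once for every out-neighbour of $v$ outside $P$. Since $\sum_vy(v)\le\Phi$, this gives
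\[
W=\sum_v\frac{y(v)}{\Phi}(\rho-h(v))\le\sigma+\sum_v\frac{y(v)}{\Phi}(\varphi-h(v)).
\]
Let $b:=\lambda^{-1}\log(m\Delta\rho^2)$. The terms of the last sum with $\varphi-h(v)\le b$ add up to at most $b$. Each of the other terms is at most $\rho e^{-\lambda b}=1/(m\Delta\rho)$. Only in-neighbours of $P$ give non-zero terms, and there are at most $\Delta|V(P)|\le m\Delta\rho$ of these. By \eqref{eq:condition},
\[
W\le\sigma+b+1\le\sigma+\eta^2\rho\le(1+\eta)\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:extend}]
Let $x_0$ be the last vertex of $P$. Obtain $D'$ from $D$ by deleting the other vertices of $P$ and all arcs into $x_0$, and put $w(x_0):=0$. By \eqref{eq:condition},
\[
\delta^+(D')\ge\sigma\ge(1-\eta)\sigma+L^2 .
\]
Apply Theorem~\ref{thm:light} to $D'$, with $(1-\eta)\sigma$ in place of $\rho$ and with $R:=2/\eta$. By Claim~\ref{cl:total} we have $W/R\le\eta\sigma$, and by the choice of $L$ we have $R\le\eta L/m$. We obtain a path $x_0x_1\cdots x_L$ in $D'$ such that $Q:=\{x_1,\dots,x_L\}$ satisfies
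\begin{equation}\label{eq:price}
w(Q)\le\Big(\eta+\frac{1+\eta}{1-2\eta}\Big)\frac Lm .
\end{equation}

Let $P'$ be $P$ followed by this path, and let $n(v):=|N^+(v)\cap Q|$. As $\lambda n(v)\le\eta$, we have $e^{\lambda n(v)}-1\le(1+\eta)\lambda n(v)$. Therefore
\begin{align*}
\Phi(P')-\Phi&=\sum_v(y(v)+1)\big(e^{\lambda n(v)}-1\big)\\
&\le(1+\eta)\lambda\big(\Phi\,w(Q)+\Delta L\big)\\
&\le(1+\eta)\lambda\Phi\big(w(Q)+\eta L/m\big),
\end{align*}
where the last step uses $\Phi\ge m\Delta/\eta$. By \eqref{eq:price} and $\log(1+z)\le z$,
\[
\varphi(P')-\varphi\le(1+\eta)\Big(2\eta+\frac{1+\eta}{1-2\eta}\Big)\frac Lm\le(1+7\eta)\frac Lm.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:bounded}.
\end{proof}

The error term cannot be removed by this argument, but it may be much smaller than our bound suggests.

\begin{question}
Is $\ell(g,\delta)\ge\lceil g/2\rceil\delta$ for all $g$ and $\delta$?
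\end{question}

By Theorem~\ref{thm:oriented}, the answer is positive for $g\le4$.

\section{Larger girth}\label{sec:large}

At the cost of a constant factor, a random peeling can replace the potential. It tolerates in-degrees that are exponential in the out-degree.

\begin{theorem}\label{thm:random}
Let $g\ge2$ and $\rho\ge1$ be integers. Suppose that $dgirth(D)\ge g$, that $\delta^+(D)\ge\rho$, and that all in-degrees are at most $\Delta$, where $\Delta g\rho<e^{\rho/8}$. Then $\ell(D)\ge(\rho/4-1)g/2$.
\end{theorem}

\begin{proof}
Write $x\prec y$ if $x\ne y$ and there is a path from $x$ to $y$ of length less than $g/2$. By the girth condition, $x\prec y$ and $y\prec x$ cannot both hold.

A zero-sum game with a skew-symmetric matrix has value $0$. Hence on any non-empty set $A$ of vertices there is a probability distribution $\mu_A$ such that
\[
\mu_A(\{y:x\prec y\})\le\mu_A(\{y:y\prec x\})\qquad\text{for every }x\in A.
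\]
(Such distributions were used for tournaments by Fisher \cite{Fisher}.) The two sets are disjoint, so the left-hand side is at most $1/2$.

Peel $D$, choosing $q_{j+1}$ according to $\mu_A$, where $A$ is the set of candidates at step $j$. Call step $j$ \emph{clean for $x$} if $x$ is a candidate and $x\not\prec q_{j+1}$. Whenever $x$ is a candidate, the step is clean for $x$ with conditional probability at least $1/2$. Call $x$ \emph{unlucky} if it is a candidate at least $\rho$ times, and fewer than $\rho/4$ of the first $\rho$ of these steps are clean for it.

Condition on the history up to the first time that $x$ is a candidate. By the Azuma--Hoeffding inequality, $x$ is then unlucky with probability at most $e^{-\rho/8}$. At most $\Delta g\rho$ vertices are candidates during the first $g\rho$ steps, so the expected number of unlucky vertices among them is less than $1$. Fix an outcome in which there are none.

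If $N\ge g\rho$ we are done. Otherwise, by \eqref{eq:peel}, at least $\rho/4$ steps are clean for $x=q_N$. If $j<i$ are two of them, then $xq_iq_{i-1}\cdots q_{j+1}$ is a path of length $i-j$. Since $x\not\prec q_{j+1}$, it follows that $i-j\ge g/2$. Hence $N\ge(\rho/4-1)g/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Since $\ell(g,\delta)\ge\delta$, we may assume that $\delta$ is large. Let $dgirth(D)\ge g$ and $\delta^+(D)\ge\delta$. Apply Theorem~\ref{thm:dichotomy} with $\eta:=1/2$ and
\[
K:=\min\big(g,\lfloor\delta/(20\log\delta)\rfloor\big)\ge2 .
\]
Alternative (b) gives $\ell(D)\ge(\delta/6-1)K$. In alternative (a), put $\rho:=\lceil\delta/2\rceil$ and $\Delta:=\delta^{K+1}$. Then
\[
\Delta K\rho\le\delta^3e^{\delta/20}<e^{\rho/8},
\]
so Theorem~\ref{thm:random}, with $K$ in place of $g$, gives $\ell(D)\ge(\delta/8-1)K/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinity}]
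If $\delta\le\sqrt{g\log g}$, use $\ell(g,\delta)\ge g-1$. Otherwise $\delta\ge2$ and $\delta/\log\delta=\Omega(\sqrt{g/\log g})$, and Theorem~\ref{thm:wide} applies.
\end{proof}

For regular digraphs no restriction on the girth is needed. Cheng and Keevash \cite{CK} split the vertex set into many parts with one application of the Local Lemma, which costs a logarithm. We halve repeatedly instead, a device used by Alon \cite{Alon} for disjoint cycles.

We use the symmetric Local Lemma \cite{EL}. It says that if each of finitely many events has probability at most $q$, each is mutually independent of all but at most $t$ of the others, and $eq(t+1)\le1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For real $d$, call a digraph \emph{$d$-balanced} if all its in-degrees and out-degrees are within $d^{2/3}$ of $d$. Let $d_0\ge16$ be a sufficiently large constant.

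\begin{claim}\label{cl:halve}
If $d\ge d_0$ and $G$ is $d$-balanced, then $V(G)$ can be split into two parts so that each part induces a $(d/2)$-balanced digraph, and every vertex has an out-neighbour in each part.
\end{claim}

\begin{proof}
Split the vertices independently and uniformly. Call $v$ \emph{bad} if its number of in-neighbours or out-neighbours in one of the parts differs from $d/2$ by more than $(d/2)^{2/3}$. These numbers have expectations within $d^{2/3}/2$ of $d/2$, and $2^{-2/3}-1/2>0.12$. By Chernoff's inequality, $v$ is bad with probability $e^{-\Omega(d^{1/3})}$. This event is mutually independent of all but $O(d^2)$ of the others, so by the Local Lemma there is a split with no bad vertex.
\end{proof}

Let $g:=dgirth(D)$. We show that if $G$ is $d$-balanced, $d\ge d_0/2$ and $dgirth(G)\ge g$, then every vertex of $G$ is the start of a path with at least $gd/d_0$ vertices.

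If $d\le d_0$, take a maximal path from the given vertex. Its last vertex has an out-neighbour, which lies on the path, so the path has at least $g$ vertices.

If $d>d_0$, apply Claim~\ref{cl:halve} and induction on $\lceil\log_2(d/d_0)\rceil$. In the part containing the given vertex, it starts a path with at least $gd/(2d_0)$ vertices. The last vertex of this path has an out-neighbour in the other part, which starts a path of at least as many vertices there. Joining the two paths completes the induction.

Thus $\ell(D)+1\ge gd/d_0$ if $d\ge d_0/2$. The same holds for smaller $d$, since $\ell(D)+1\ge g$. As $\ell(D)\ge1$, the theorem follows with $c=1/(2d_0)$.
\end{proof}

\end{document}
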